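\documentclass[10pt]{article}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}


\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\def\ra{\rightarrow}
\def\s{\sigma}
\def\d{\delta}
\def\th{\theta}
\def\L{\Lambda}
\def\G{\Gamma}
\def\Om{\Omega}
\def\ve{\varepsilon}
\def\CC{{\cal C}}
\def\CH{{\cal H}}
\def\gF{\mathfrak{F}}
\def\gE{\mathfrak{E}}
\def\gn{\mathfrak{n}}
\def\K{{\rm K}}
\def\lK{{\rm l.K}}
\def\rK{{\rm r.K}}
\def\End{{\rm End}}
\def\Hom{{\rm Hom}}
\def\Ext{{\rm Ext}}
\def\tT{\widetilde{T}}

\begin{document}

\title{Krull homogeneous Noetherian rings without a quotient ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Over every field and for every integer $n\geq 2$, a Noetherian algebra is constructed in which all nonzero left ideals and all nonzero right ideals have Krull dimension $n$, but which has {\em no} classical quotient ring on either side. So a Krull homogeneous Noetherian ring need not be an order in an Artinian ring. This settles a problem that goes back to the work of Krause, Lenagan and Stafford in 1978. An Auslander regular ring without a quotient ring is also given.

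\medskip

{\em Key Words: classical quotient ring, Ore condition, Krull homogeneous ring, free skew field, quadratic extension, Auslander regular ring.}

{\em Mathematics subject classification 2020: 16U20, 16P40, 16P60, 16K40, 16E65.}

$${\bf Contents}$$
\begin{enumerate}
\item Introduction.
\item A quadratic extension of the free skew field and operators of finite rank.
\item Noetherian orders and proof of Theorem \ref{ThB}.
\item Proof of Theorem \ref{ThA}.
\item An Auslander regular ring without a quotient ring.
\end{enumerate}
\end{abstract}


\section{Introduction}

Rings have an identity, `Noetherian' without qualification refers to both sides, and modules are left modules unless the side is named. We write:
\begin{itemize}
\item $k$ for an arbitrary field; algebras are $k$-algebras, and an {\em involution} is a $k$-linear anti-automorphism whose square is the identity;
\item $\CC_R$ for the set of regular elements of a ring $R$, so that $R$ has a {\em left (right) quotient ring} precisely when $\CC_R$ satisfies the left (right) Ore condition;
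\item $\gn_R$ for the prime radical of $R$;
\item $\K (M)$ for the Krull dimension of a module $M$ in the sense of Gabriel and Rentschler, and $\lK (R)$, $\rK (R)$ for the left and right Krull dimensions of $R$.
\end{itemize}

{\bf Krull homogeneous rings and their quotient rings}. Goldie \cite{Goldie} asked which Noetherian rings have a quotient ring. Small's theorem \cite{Small1} describes the orders in Artinian rings, and Bavula \cite{Bav} gave criteria for a ring to be a left order in a left Noetherian ring. To apply these criteria one must already understand the set $\CC_R$. In commutative algebra there is a test that does not mention regular elements: if a Noetherian ring is unmixed then it has an Artinian quotient ring.

The noncommutative form of unmixedness is the following. A Noetherian ring $R$ is {\em left Krull homogeneous} (or left Macaulay) if $\K (L)=\lK (R)$ for all nonzero left ideals $L$, and similarly on the right.

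\medskip

{\it Problem}. Does a Krull homogeneous Noetherian ring have an Artinian quotient ring?

\medskip

The answer is positive for fully bounded rings (Gordon \cite{Gordon}) and in Krull dimension one (Lenagan \cite{Len}). Krause, Lenagan and Stafford \cite{KLS} proved that it is positive whenever $\gn_R$ is weakly ideal invariant; see also \cite{Mul}, \cite{BLS} and \cite[Section 6.8]{MR}. For factor rings of enveloping algebras, the analogue for Gelfand--Kirillov dimension is due to Joseph and Small \cite{JS}. Stafford \cite{Staff} showed that ideals of Noetherian rings need not be weakly ideal invariant. The problem itself has, to my knowledge, remained open. The main result of the paper is that the answer is negative, even if homogeneity is assumed on both sides and the quotient ring is not required to be Artinian.

\begin{theorem}\label{ThA}
For every field $k$ and every integer $n\geq 2$ there is a Noetherian $k$-algebra $R$ with the following properties.
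\begin{enumerate}
\item Every nonzero left ideal and every nonzero right ideal of $R$ has Krull dimension $n$.
\item The set $\CC_R$ satisfies neither the left nor the right Ore condition.
\end{enumerate}
\end{theorem}

By Lenagan's result, the bound $n\geq 2$ is best possible. The proof is in Section \ref{SecA}. It shows that even the image of $\CC_R$ in $R/\gn_R$ is not an Ore set, so $R$ violates condition 2(b) of \cite[Theorem 1.2]{Bav}.

\medskip

{\bf A quadratic extension that hides an embedded prime}. The ring $R$ has a non-minimal prime ideal which controls its regular elements and which is not detected by the Krull dimension of one-sided ideals. The next theorem, proved in Section \ref{SecB}, makes this possible.

\begin{theorem}\label{ThB}
For every field $k$ there are Noetherian $k$-algebras $B\subseteq \L$ such that
\begin{enumerate}
\item $B$ is a domain with an involution, and $\lK (B)=\rK (B)=1$;
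\item $\L$ is a prime ring which is free of rank $2$ as a right $B$-module, and $\lK (\L )=2$.
\end{enumerate}
\end{theorem}

The ring $B$ is an order in a free skew field $Q$. We perturb the free generators of $Q$ by operators of finite rank that depend on a parameter $s$, and take for $B$ the set of elements of $Q$ that have no pole at $s=0$. The torsion modules over $B$ and $\L$ can then be read off from the operators.

Three ingredients are classical. The first is the universal property of the free skew field \cite{Cohn2}. The second is Cohn's description of one-sided quadratic extensions by an endomorphism and a skew derivation \cite{Cohn1}. The third is the use of triangular matrix rings to destroy the Ore condition, which goes back to Small \cite{Small2}. Triangular matrix rings over a Noetherian bimodule are also the setting of the recent counterexample to Jacobson's conjecture by Fang and Bell \cite{FB}, whose bimodule is built by a different method.

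\medskip

{\it Remark}. For the rings of Theorem \ref{ThA}, the factor ring $R/\gn_R$ is not Krull homogeneous. The problem is not decided here under the additional assumption that $\gn_R$ is prime, nor for finitely generated algebras.

\medskip

{\bf Auslander regular rings}. The Auslander condition is a homological substitute for unmixedness. Ajitabh, Smith and Zhang \cite{ASZ} proved that an Auslander--Gorenstein ring has a quasi-Frobenius quotient ring if the grade satisfies a symmetry hypothesis. The simplest case of our matrix construction shows that the Auslander condition alone does not give a quotient ring (Section \ref{SecC}).

\begin{theorem}\label{ThC}
For every field $k$ there is an Auslander regular $k$-algebra of global dimension $2$ which is a finite module over its centre and has neither a left nor a right quotient ring.
\end{theorem}

Section \ref{SecQ} contains the linear algebra needed for Theorem \ref{ThB}. Each of the remaining three sections proves one of the theorems above.


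\section{A quadratic extension of the free skew field and operators of finite rank}\label{SecQ}

In this section we equip a free skew field $Q$ with an involution and a quadratic extension (Lemma \ref{LemQ}). We then extend both structures to a ring obtained from $Q$ by adjoining operators of finite rank (Proposition \ref{PropG}).

\medskip

{\bf Quadratic pairs}. A {\em quadratic pair} on an algebra $A$ consists of an algebra endomorphism $\s$ and a linear map $\d :A\ra A$ such that
\begin{equation}\label{pair}
\d (ab)=a\d (b)+\d (a)\s (b),\qquad \d^2=0,\qquad \s\d +\d\s =0 .
\end{equation}
The first condition says that
$$\Phi : A\ra M_2(A),\qquad a\mapsto \begin{pmatrix} a&\d (a)\\ 0&\s (a)\end{pmatrix},$$
is a homomorphism. Consider the skew polynomial ring $\bigoplus_{i\geq 0}\th^iA$ with $a\th =\d (a)+\th\s (a)$. In this ring
$$a\th^2=\d^2(a)+\th (\s\d +\d\s )(a)+\th^2\s^2(a).$$
So for a quadratic pair the right ideal generated by $\th^2$ is an ideal, and we obtain an algebra
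\begin{equation}\label{Ath}
A[\th ]:=A\oplus \th A,\qquad a\th =\d (a)+\th\s (a),\qquad \th^2=0 .
\end{equation}
Conversely, suppose that an algebra containing $A$ is a free right $A$-module with basis $1,\th$, where $\th^2=0$. The same computation shows that (\ref{Ath}) defines a quadratic pair on $A$. If an ideal $I$ of $A$ is stable under $\s$ and $\d$ then $I[\th ]:=I\oplus \th I$ is an ideal of $A[\th ]$.

\medskip

{\bf The free skew field}. Let $\kappa :=\max \{ \aleph_0,|k|\}$ and let $G$ be a set of cardinality $\kappa$. Let $\CH$ be the algebra with three generators $\s ,\d ,*$ and relations
$$\d\d =0,\qquad \d\s =-\s\d ,\qquad **=1 .$$
By the Diamond Lemma, the words with no subword $\d\d$, $\d\s$ or $**$ form a basis of $\CH$. Let $U$ be the free left $\CH$-module on $G$. Its $k$-basis $X$ consists of the elements $wg$, where $w$ is such a word and $g\in G$. Note that $\s$ maps $X$ injectively into $X$. Let $F:=k\langle X\rangle$ be the free algebra, so that $U\subseteq F$.

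An $m\times m$ matrix over $F$ is {\em full} if it is not a product of an $m\times (m-1)$ matrix and an $(m-1)\times m$ matrix. We use the following theorem of Cohn \cite[Section 7.5]{Cohn2}.

\begin{itemize}
\item {\em The algebra $F$ embeds in a division algebra $Q$, generated by $X$ as a division algebra, over which all full matrices are invertible. Every homomorphism from $F$ to a ring under which all full matrices become invertible extends uniquely to $Q$.}
\end{itemize}

In particular, two algebra homomorphisms from $Q$ that agree on $X$ are equal. Clearly $|Q|=\kappa$.

\begin{lemma}\label{LemQ}
\begin{enumerate}
\item The operator $*$ on $U$ extends to an involution of $Q$, and the operators $\s ,\d$ on $U$ extend to a quadratic pair on $Q$.
\item The algebra $\Om :=Q[\th ]$ is simple Artinian, and $\s$ extends to an endomorphism of $\Om$ with $\s (\th )=-\th$.
\end{enumerate}
\end{lemma}

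{\it Proof}. 1. The map $*$ extends to an involution of $F$. It sends full matrices to transposes of full matrices, so it extends to $Q$. The map $\s$ extends to an endomorphism of $F$ that has a left inverse. Hence it preserves fullness and extends to $Q$.

Define a homomorphism $\Phi :F\ra M_2(Q)$ on $X$ by the formula above. If $\alpha$ is full then, after a permutation of rows and columns, $\Phi (\alpha )$ is block triangular with invertible diagonal blocks $\alpha$ and $\s (\alpha )$. So $\Phi$ extends to $Q$. The elements with upper triangular image form a division subalgebra containing $X$. Thus $\Phi (Q)$ is upper triangular, and its diagonal entries are ${\rm id}$ and $\s$. The corner entry defines $\d$.

Put $\eta :=\s\d +\d\s$. Then
$$\eta (ab)=\s (a)\eta (b)+\eta (a)\s^2(b),\qquad \d^2(ab)=a\d^2(b)+\d (a)\eta (b)+\d^2(a)\s^2(b).$$
By the first identity, $\ker \eta$ is a division subalgebra. It contains $X$, so $\eta =0$. The second identity now gives $\d^2=0$ in the same way.

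2. The ring $\Om$ has right dimension $2$ over $Q$, so it is right Artinian. Suppose that $I$ is a nonzero proper ideal. Then $I\cap Q=0$, and so $\th -e\in I$ for some $e\in Q$. For all $a\in Q$,
$$a(\th -e)-(\th -e)\s (a)=\d (a)-ae+e\s (a)\in I\cap Q=0 .$$
The element $e$ lies in the division subalgebra generated by a finite set $X_0\subseteq X$. Choose $g\in G$ with $\d g\not\in X_0$. The automorphism of $Q$ that sends $\d g$ to $\d g+1$ and fixes the rest of $X$ fixes $ge-e\s (g)=\d g$, a contradiction. So $\Om$ is simple. The last assertion follows from (\ref{Ath}) and $\s\d =-\d\s$. $\Box$

\medskip

A left or right module over $Q$ or $\Om$ is determined up to isomorphism by its {\em length}, the cardinal number of its simple summands. A module of cardinality $\kappa$ which is a direct sum of $\kappa$ nonzero submodules has length $\kappa$. We use these two facts repeatedly.

\begin{lemma}\label{LemV}
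There are an $\Om$-module $V$ of cardinality $\kappa$, submodules $V=V_0\supset V_1\supset\cdots$ with $\bigcap_n V_n=0$, and $Q$-subspaces $S_n\subseteq V_n$ of dimension $\kappa$ such that, for all $n\geq 0$,
$$V_n=S_n\oplus V_{n+1}=S_n\oplus \th S_n$$
and $\th$ is injective on $S_n$.
\end{lemma}

{\it Proof}. Let $S$ be an $\Om$-module of length $\kappa$. The module $P:=\Om\otimes_QS=(1\otimes S)\oplus (\th\otimes S)$ maps onto $S$ by multiplication. The kernel $P'$ is a complement to $1\otimes S$. It has length $\kappa$, since each simple summand of $S$ contributes a nonzero summand to $P'$. As $\Om$ is semisimple, $P\simeq S\oplus P'$.

Let $V:=\bigoplus_{j\geq 0}W_j$ and $V_n:=\bigoplus_{j\geq n}W_j$, where each $W_j$ is a copy of $S$. For each $n$ there is an isomorphism $P\ra V_n$ that carries $P'$ onto $V_{n+1}$. Let $S_n$ be the image of $1\otimes S$. $\Box$

\medskip

We fix such a module $V$. The next proposition contains everything that is used later. An algebra is {\em locally finite} if its finitely generated subalgebras are finite dimensional.

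\begin{proposition}\label{PropG}
There is an algebra $\G =Q\oplus \gF$, where $Q$ is a subalgebra and $\gF$ is a locally finite ideal, with an involution and a quadratic pair that extend those of $Q$ and preserve $\gF$. The action of $\Om$ on $V$ extends to $\G [\th ]$ in such a way that the $V_n$ are $\G [\th ]$-submodules and the $S_n$ are $\G$-submodules. There are also $\G$-modules $T_n$ $(n\geq 0)$ of cardinality $\kappa$, and the following statements hold.
\begin{enumerate}
\item The $\G$-module $\gF$ is a direct sum of copies of the modules $S_n$ and $T_n$. If $Y$ is one of these modules and $0\neq v\in Y$ then $\gF v=Y$.
\item The $\G [\th ]$-module $\gF [\th ]$ is a direct sum of copies of the modules $V_n$ and $\tT_n:=\G [\th ]\otimes_\G T_n$. As a $\G$-module, $\tT_n$ is an extension of $T_n$ by $T_n$.
\item If $v\in V_n\setminus V_{n+1}$ then $\gF [\th ]v=V_n$.
\end{enumerate}
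\end{proposition}

{\it Proof}. Let $\pi_n:V\ra S_n$ be the $Q$-linear projection along $S_0\oplus\cdots\oplus S_{n-1}\oplus V_{n+1}$.

\smallskip

(i) {\em A right action on $S_n$}: Make $S_n$ a right $Q$-space by $v\cdot a:=a^*v$. It has dimension $\kappa$, as does a free right $\Om$-module of rank $\kappa$. So this action extends to a right action of $\Om$, which we fix. (No compatibility with the left action of $\th$ on $V$ is needed.) The right $\Om$-module $S_n$ and its twist by $\s$ both have length $\kappa$. Hence there is a linear bijection $\psi :S_n\ra S_n$ with
$$\psi (v\cdot\omega )=\psi (v)\cdot\s (\omega )\qquad (v\in S_n,\ \omega\in\Om ).$$

\smallskip

(ii) {\em The spaces $T_n$}: The space $\Hom_k(S_n,k)$ is a left $\Om$-module via $(\omega t)(v):=t(v\cdot\omega )$. In particular, $at=t\circ a^*$ for $a\in Q$. The bijection $\chi (t):=t\circ\psi^{-1}$ satisfies
\begin{equation}\label{chi}
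\chi (\omega t)=\s (\omega )\chi (t).
\end{equation}
Choose subspaces $T_n\subseteq \Hom_k(S_n,k)$ of cardinality $\kappa$ such that
\begin{enumerate}
\item[(a)] $T_n$ separates the points of $S_n$;
\item[(b)] $T_n$ is stable under $\Om$, $\chi$ and $\chi^{-1}$;
\item[(c)] if $t\in T_n$ and $j\leq n$ then the functional $z\mapsto t(\pi_n(\th z))$ on $S_j$ belongs to $T_j$.
\end{enumerate}
To obtain them, start with $\kappa$ functionals on each $S_n$ that separate points. Then close up under linear combinations and the operations in (b) and (c), of which there are at most $\kappa$.

\smallskip

(iii) {\em The first half of $\G$}: For $t\in T_n$ and $v\in V_n$, let $v\otimes t$ be the operator $z\mapsto t(\pi_nz)v$ on $V$. Put
$$\gF_1:=\bigoplus_{n\geq 0}S_n\otimes_kT_n\ \subseteq\ \gE :=\bigoplus_{n\geq 0}V_n\otimes_kT_n\ \subseteq\ \End_k(V).$$
The sums are direct, as one sees by restricting to the subspaces $S_n$. Both spaces are closed under multiplication. For $\gE$, note that $\pi_n(V_j)\neq 0$ forces $j\leq n$, and then $V_n\subseteq V_j$. By (b), both spaces are $Q$-bimodules, and clearly $\th\gE\subseteq\gE$.

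If $t\in T_n$ then the functional $z\mapsto t(\pi_n(\th z))$ vanishes on $V_{n+1}$. By (c), it equals $\sum_{j\leq n}t_j\pi_j$ with $t_j\in T_j$. So for $v\in V_n$,
$$(v\otimes t)\th =\sum_{j\leq n}v\otimes t_j\in\gE .$$
Each element of $\gE$ kills some $V_n$, and $V_n$ is a faithful $\Om$-module. Hence $\Om\cap\gE =0$, and $\Om\oplus\gE$ is a subalgebra of $\End_k(V)$.

By Lemma \ref{LemV}, $\gE =\gF_1\oplus\th\gF_1$ and the map $f\mapsto\th f$ is injective on $\gF_1$. So $\Om\oplus\gE$ is a free right module over $\G_1:=Q\oplus\gF_1$ with basis $1,\th$. This gives a quadratic pair on $\G_1$ which extends that of $Q$ and preserves $\gF_1$, and for which
$$\G_1[\th ]=\Om\oplus\gE ,\qquad \gF_1[\th ]=\gE .$$

\smallskip

(iv) {\em The second half of $\G$}: Let $T:=\bigoplus_nT_n$. For $t\in T_n$ and $v\in S_n$, let $t\otimes v$ be the operator on $T$ that sends $t'\in T_n$ to $t'(v)t$ and kills $T_j$ for $j\neq n$. By (a), these operators span
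$$\gF_2:=\bigoplus_{n\geq 0}T_n\otimes_kS_n\subseteq\End_k(T).$$
For $\omega\in\Om$ we have
$$\omega (t\otimes v)=\omega t\otimes v,\qquad (t\otimes v)\omega =t\otimes (v\cdot\omega ),\qquad \chi (t\otimes v)\chi^{-1}=\chi t\otimes\psi v .$$
For $f\in\End_k(T)$ define
$$\s (f):=\chi f\chi^{-1},\qquad \d (f):=f\th -\th\s (f).$$
By (\ref{chi}), $\chi\th\chi^{-1}=-\th$. Together with $\th^2=0$, this yields the identities (\ref{pair}). By (\ref{chi}) and (\ref{Ath}), the new maps restrict to the given ones on $Q$, and they preserve $\gF_2$. So we have a quadratic pair on $\G_2:=Q\oplus\gF_2$.

\smallskip

(v) {\em The algebra $\G$}: Let $\gF :=\gF_1\oplus\gF_2$ with $\gF_1\gF_2=\gF_2\gF_1=0$, and let $\G :=Q\oplus\gF$. This is the fibre product of $\G_1$ and $\G_2$ over $Q$, so it inherits a quadratic pair. The ideal $\gF$ is locally finite because $\gF_1$ and $\gF_2$ consist of operators of finite rank.

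Put $(v\otimes t)^*:=t\otimes v$ and $(t\otimes v)^*:=v\otimes t$ for $v\in S_n$, $t\in T_n$. This reverses products in $\gF$. For $a\in Q$,
$$(a(v\otimes t))^*=t\otimes av=(t\otimes v)a^*,\qquad ((v\otimes t)a)^*=a^*t\otimes v=a^*(t\otimes v).$$
So we obtain an involution of $\G$ that extends the involution of $Q$.

\smallskip

(vi) {\em Statements 1--3}: Let $\G [\th ]$ act on $V$ through $\G_1[\th ]$, and let $\G$ act on $T_n$ through $\G_2$. Statement 1 follows from (a) and the definitions of $\gF_1$ and $\gF_2$.

Next, $\gF [\th ]=\gE\oplus\gF_2[\th ]$. The first summand is a direct sum of copies of the $V_n$, and the second is a direct sum of copies of the $\tT_n$. The $\G$-module $\tT_n=(1\otimes T_n)\oplus (\th\otimes T_n)$ contains $T_n$. By (\ref{Ath}), the factor module is the twist of $T_n$ by $\s$, which is isomorphic to $T_n$ via $\chi$. This proves statement 2.

If $v\in V_n\setminus V_{n+1}$ then $\pi_nv\neq 0$, so $t(\pi_nv)=1$ for some $t\in T_n$. Then $(z\otimes t)v=z$ for all $z\in V_n$. This proves statement 3. $\Box$


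\section{Noetherian orders and proof of Theorem \ref{ThB}}\label{SecB}

We first give a sufficient condition for a subring of a semisimple ring to be left Noetherian. We then construct subrings of $Q$ and $\Om$ that satisfy it.

The following standard facts about a Noetherian ring $A$, and their right-hand versions, are used in this section and the next \cite[Chapter 6]{MR}.
\begin{itemize}
\item[(K1)] If $A$ is prime then $\lK (A)=\sup\{ \K (A/Aa)+1\, |\, a\in\CC_A\}$, where $\K (0)=-1$.
\item[(K2)] If $A$ is prime then every nonzero submodule of a finitely generated free $A$-module has Krull dimension $\lK (A)$.
\item[(K3)] $\lK (A[t])=\lK (A)+1$ for a central variable $t$, and $\lK (A)=\lK (A/\gn_A)$.
\end{itemize}

\begin{lemma}\label{LemN}
Let $A$ be a subring of a semisimple ring $E$. If every cyclic submodule of the left $A$-module $E/A$ is Noetherian then $A$ is left Noetherian.
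\end{lemma}

{\it Proof}. Let $L$ be a left ideal of $A$. Then $EL=Ee$ for an idempotent $e=\sum_{i=1}^mr_ia_i$, where $r_i\in E$ and $a_i\in L$. Every $d\in L$ satisfies $d=de=\sum_i(dr_i)a_i$. So the kernel of the $A$-linear map
$$L\ra\bigoplus_{i=1}^m(Ar_i+A)/A,\qquad d\mapsto (dr_i+A)_i,$$
is contained in $\sum_iAa_i$. The image is finitely generated by hypothesis. Hence so is $L$. $\Box$

\medskip

{\bf Perturbation of the free generators}. Let $\G ((s))$ be the ring of Laurent series over $\G$ in a central variable $s$. The maps $\s$, $\d$, $*$ act on it coefficientwise. They make $\gF$ an $\CH$-module. As $U$ is a free $\CH$-module, every map $G\ra\gF$ extends uniquely to an $\CH$-linear map $\varphi :U\ra\gF$.

\begin{lemma}\label{LemP}
Let $\varphi :U\ra\gF$ be $\CH$-linear. There is a unique algebra homomorphism $\rho :Q\ra\G ((s))$ such that
$$\rho (u)=u+(1-s)\varphi (u)\qquad (u\in U).$$
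It commutes with $\s$, $\d$ and $*$, and $\rho (a)-a\in\gF ((s))$ for all $a\in Q$.
\end{lemma}

{\it Proof}. The formula defines a homomorphism $\rho :F\ra\G [s]$. Let $\alpha$ be a full $m\times m$ matrix over $F$. Since $\alpha$ is invertible over $Q$ and $\gF$ is an ideal,
$$\rho (\alpha )=\alpha (1+\Theta (s)),\qquad \Theta (s)\in M_m(\gF )[s],\qquad \Theta (1)=0 .$$
The identity matrix and the coefficients of $\Theta$ generate a finite dimensional algebra $D$. Left multiplication by $1+\Theta (s)$ on $D[s]$ has a determinant in $k[s]$, and its value at $s=1$ is $1$. So $1+\Theta (s)$ is invertible in $D\otimes_kk(s)\subseteq M_m(\G ((s)))$. By Cohn's theorem, $\rho$ extends uniquely to $Q$.

The remaining assertions say that certain pairs of homomorphisms from $Q$ are equal. These are $\Phi\rho$ and $M_2(\rho )\Phi$; the maps $a\mapsto\rho (a^*)^*$ and $\rho$; and the reduction of $\rho$ modulo $\gF$ and the inclusion $Q\subseteq Q((s))$. Each pair agrees on $X$. $\Box$

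\medskip

{\bf Proof of Theorem \ref{ThB}}. (i) {\em The choice of $\varphi$}: Consider all triples of the following two kinds.
\begin{enumerate}
\item[(I)] $(Y,v,z)$, where $Y$ is one of the modules $S_n$, $T_n$, and $v,z\in Y$, $v\neq 0$.
\item[(II)] $(n,v,z)$, where $n\geq 0$, $v\in V_n\setminus V_{n+1}$ and $z\in V_n$.
\end{enumerate}
There are $\kappa$ such triples. Assign an element $g\in G$ to each triple of the first kind and a pair $g,g'\in G$ to each triple of the second kind, using no element of $G$ twice.

For a triple of the first kind, Proposition \ref{PropG}.(1) allows us to choose $\varphi (g)\in\gF$ with $\varphi (g)v=z-gv$. For a triple of the second kind, Proposition \ref{PropG}.(3) allows us to choose $\varphi (g),\varphi (g')\in\gF$ with
$$(\varphi (g)+\th\varphi (g'))v=z-(g+\th g')v .$$
Put $\varphi =0$ on the unused elements of $G$, and let $\rho$ be given by Lemma \ref{LemP}.

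\smallskip

(ii) {\em The rings $B$ and $\L$}: Let
$$B:=\{ a\in Q\, |\, \rho (a)\in\G [[s]]\} .$$
This is a subalgebra of $Q$ which contains $F$ and is stable under $\s$, $\d$ and $*$. So $B$ is a domain with an involution, and $\L :=B\oplus\th B$ is a subalgebra of $\Om$ which is free of rank $2$ as a right $B$-module.

As $\rho$ commutes with $\s$ and $\d$, it extends to a homomorphism $\rho :\Om\ra\G [\th ]((s))$ with $\rho (\th )=\th$. The algebra $\L$ is the preimage of $\G [\th ][[s]]$. Taking constant terms gives homomorphisms $\rho_0:B\ra\G$ and $\rho_0:\L\ra\G [\th ]$. From now on, $\G$-modules and $\G [\th ]$-modules are regarded as $B$-modules and $\L$-modules via $\rho_0$. Note that $\rho_0(g)=g+\varphi (g)$ for $g\in G$.

\smallskip

(iii) {\em The $B$-modules $S_n$ and $T_n$ are simple, the $\L$-modules $\tT_n$ have finite length, and the $\L$-modules $V_n$ are Noetherian of Krull dimension $1$}: The first claim is ensured by the triples (I). By Proposition \ref{PropG}.(2), $\tT_n$ has length $2$ already over $B$. The triples (II) ensure that $\L v=V_n$ for all $v\in V_n\setminus V_{n+1}$. Since $\bigcap_jV_j=0$, the nonzero submodules of $V_n$ are precisely $V_n\supset V_{n+1}\supset\cdots$.

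\smallskip

(iv) {\em Cyclic submodules of $Q/B$ have finite length over $B$, and cyclic submodules of $\Om /\L$ are Noetherian of Krull dimension at most $1$ over $\L$}: Let $\omega\in\Om$ and $\rho (\omega )=\sum_{i\geq -p}\omega_is^i$, where $p\geq 0$. By Lemma \ref{LemP}, $\omega_i\in\gF [\th ]$ for $i<0$. By Proposition \ref{PropG}.(2), these finitely many coefficients lie in a left ideal $J$ of $\G [\th ]$ which is a {\em finite} direct sum of copies of modules $V_n$ and $\tT_n$. The map $\rho$ induces an embedding of $\L$-modules
$$(\L\omega +\L )/\L\ \ra\ \frac{s^{-p}J[[s]]+\G [\th ][[s]]}{\G [\th ][[s]]}\ \simeq\ s^{-p}J[[s]]/J[[s]],$$
where $\L$ acts on the target via $\rho$. The powers of $s$ give a filtration of the target with $p$ factors. Each factor is isomorphic to $J$, with $\L$ acting via $\rho_0$. So the claim for $\L$ follows from (iii).

For $B$ the argument is the same, with Proposition \ref{PropG}.(1) in place of Proposition \ref{PropG}.(2). In that case $J$ is a finite direct sum of simple $B$-modules.

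\smallskip

(v) {\em $B$ is Noetherian with quotient ring $Q$, and $\lK (B)=\rK (B)=1$}: By (iv) and Lemma \ref{LemN}, $B$ is left Noetherian. It has an involution, so it is right Noetherian and $\lK (B)=\rK (B)$. Its division ring of fractions lies in $Q$ and contains $X$, so it equals $Q$.

For $0\neq a\in B$, the module $B/Ba\simeq Ba^{-1}/B$ has finite length by (iv). So $\lK (B)\leq 1$ by (K1). Fix $0\neq v_0\in S_0$. The element $g_0\in G$ assigned to the triple $(S_0,v_0,0)$ kills $v_0$. Hence $g_0$ is not a unit of $B$, and $\lK (B)=1$.

\smallskip

(vi) {\em $\L$ is a prime Noetherian ring and $\lK (\L )=2$}: By (iv) and Lemma \ref{LemN}, $\L$ is left Noetherian. It is right Noetherian because it is a finitely generated right $B$-module. By (v), every element of $\Om =Q\oplus\th Q$ has the form $\lambda b^{-1}$ with $\lambda\in\L$ and $0\neq b\in B$. So $\L$ is a right order in the simple Artinian ring $\Om$. Hence $\L$ is prime and its regular elements are units of $\Om$.

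For $a\in\CC_\L$, the module $\L /\L a\simeq\L a^{-1}/\L$ has Krull dimension at most $1$ by (iv). On the other hand, $v_0\in V_0\setminus V_1$, so $V_0=\L v_0$ is a factor module of $\L /\L g_0$. Here $g_0\in\CC_\L$ and $\K (V_0)=1$. By (K1), $\lK (\L )=2$. $\Box$


\section{Proof of Theorem \ref{ThA}}\label{SecA}

This section describes a matrix ring that never has a quotient ring, and shows when it is Krull homogeneous.

Let $B$ be any Noetherian domain. Let $\L\supseteq B$ and $\L'\supseteq B$ be prime Noetherian rings such that $\L$ is a free {\em right} $B$-module of finite rank and $\L'$ is a free {\em left} $B$-module of finite rank. For a central variable $t$, put
$$H:=\begin{pmatrix} B[t]&tB[t]\\ B[t]&B[t]\end{pmatrix},\qquad \pi :H\ra B,\quad (h_{ij})\mapsto h_{11}(0).$$
The map $\pi$ is a surjective ring homomorphism. The ring $H$ is prime, since it contains the ideal $tM_2(B[t])$ of the prime ring $M_2(B[t])$. It is free of rank $4$ over the scalar matrices $B[t]$ on both sides. So $H$ is Noetherian and has the same Krull dimensions as $B[t]$. By (K3),
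\begin{equation}\label{KH}
\lK (H)=\lK (B)+1,\qquad \rK (H)=\rK (B)+1 .
\end{equation}
Via $\pi$, regard $M:=\L$ as a $(\L ,H)$-bimodule and $M':=\L'$ as an $(H,\L')$-bimodule. The bimodule $N:=\L\otimes_B\L'=M\otimes_HM'$ is free of finite nonzero rank both over $\L$ and over $\L'$. Define
\begin{equation}\label{RR}
R(\L ,B,\L'):=\begin{pmatrix} \L &M&N\\ 0&H&M'\\ 0&0&\L'\end{pmatrix},
\end{equation}
where the product $M\times M'\ra N$ is the tensor product. Let $e_1,e_2,e_3$ be the diagonal idempotents.

\begin{proposition}\label{PropR}
Let $R=R(\L ,B,\L')$.
\begin{enumerate}
\item The ring $R$ is Noetherian, and $R/\gn_R\simeq\L\times H\times\L'$.
\item The image of $\CC_R$ in $R/\gn_R$ is neither a left nor a right Ore set. Hence $R$ has no quotient ring on either side.
\item If $\lK (\L )=\lK (B)+1=n$ then every nonzero left ideal of $R$ has Krull dimension $n$. If $\rK (\L')=\rK (B)+1=n$ then the same holds for right ideals.
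\end{enumerate}
\end{proposition}

{\it Proof}. 1. The diagonal rings are prime Noetherian, and $M$, $M'$, $N$ are finitely generated on both sides.

2. (i) {\em If $c\in\CC_R$ has middle diagonal entry $h$ then $\pi (h)\neq 0$}: Suppose that $\pi (h)=0$. Then left multiplication by $c$ maps $N\oplus M'$ injectively into $N$. This is an embedding of a free right $\L'$-module of finite rank into one of smaller rank. That is impossible over a Noetherian ring.

(ii) {\em The Ore conditions fail}: Let $h_0:={\rm diag}(1,t)\in H$. It is regular in $H$ and $\pi (h_0)=1$. So ${\rm diag}(1,h_0,1)\in\CC_R$. Let $E_{ij}$ be the $2\times 2$ matrix units.

Suppose that the image of $\CC_R$ is left Ore. Projecting to $H$ and using (i), we find $h,h'\in H$ such that
$$\pi (h)\neq 0,\qquad h\cdot tE_{12}=h'h_0 .$$
The $(1,2)$ entries give $h_{11}t=h'_{12}t$. So $h_{11}=h'_{12}\in tB[t]$, which contradicts $\pi (h)\neq 0$.

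Suppose that the image is right Ore. Then we find $h,h'\in H$ with $\pi (h)\neq 0$ and $E_{21}h=h_0h'$. The $(2,1)$ entries give $h_{11}=th'_{21}$, again a contradiction.

3. We treat left ideals; the argument for right ideals is its mirror image. Since $\L'$ is a finitely generated left $B$-module, $\lK (\L')\leq n-1$. By (K3) and (\ref{KH}), $\lK (R)=n$. Let $L$ be a nonzero left ideal of $R$. It suffices to show that $\K (L)\geq n$.

Suppose that $e_1L\neq 0$. Then $e_1L$ is a left ideal contained in $L$, and $R$ acts on it through $\L$. It is a nonzero submodule of the free $\L$-module $\L\oplus M\oplus N$. By (K2), $\K (e_1L)=n$.

Suppose that $e_1L=0$, so that $e_1RL=0$. Let $r\in L$ have entries $h\in H$, $m'\in M'$ and $\lambda'\in\L'$. From $Nr=0$ we get $N\lambda'=0$. So $\lambda'=0$, as $N$ is a nonzero free right $\L'$-module. From $Mr=0$ we get $m\otimes m'=0$ for all $m\in M$. So $m'=0$, as $M$ is a nonzero free right $B$-module. Thus $L$ is a nonzero left ideal of $H$, on which $R$ acts through $H$. By (K2) and (\ref{KH}), $\K (L)=n$. $\Box$

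\medskip

{\bf Proof of Theorem \ref{ThA}}. Take the algebras $B\subseteq\L$ of Theorem \ref{ThB} and adjoin $n-2$ central variables to both. Keep the same notation for the new algebras. Then $B$ is a Noetherian domain with an involution, and $\L$ is a prime Noetherian ring which is free of rank $2$ as a right $B$-module. By (K3),
$$\lK (B)=\rK (B)=n-1,\qquad \lK (\L )=n .$$
Let $\L':=\L^{\rm op}$, and embed $B$ in $\L'$ by $b\mapsto b^*$. Then $\L'$ is a prime Noetherian ring which is free of rank $2$ as a left $B$-module, and $\rK (\L')=n$. By Proposition \ref{PropR}, the algebra $R(\L ,B,\L')$ has the required properties. $\Box$


\section{An Auslander regular ring without a quotient ring}\label{SecC}

We now take $B=\L =\L'=k$ in (\ref{RR}). The resulting algebra is an infinite dimensional analogue of the gentle algebras whose Auslander condition was studied by Kl\'asz; see \cite{KM}.

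A Noetherian ring $A$ of finite global dimension is {\em Auslander regular} if $\Ext^j_A(Z,A)=0$ whenever $Z$ is a submodule of $\Ext^i_A(W,A)$ for a finitely generated left or right module $W$, and $j<i$. By Auslander's theorem \cite[Theorem 3.7]{FGR}, this holds if and only if each term $I^i$ of the minimal injective resolution of $A_A$ has flat dimension at most $i$.

We also use a standard fact about an algebra that is a finite module over a commutative Noetherian ring. Its global dimension is the supremum of the projective dimensions of the simple modules, and the injective dimension of a finitely generated module can be tested on simple modules.

\medskip

{\bf Proof of Theorem \ref{ThC}}. Let $R:=R(k,k,k)$. By Proposition \ref{PropR}, $R$ is Noetherian and has no quotient ring. In this proof, modules are right modules.

Put $\ve_0:=e_1$, $\ve_1:=E_{11}$, $\ve_2:=E_{22}$, $\ve_3:=e_3$, and
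$$a:=1\in M,\qquad u:=tE_{12},\qquad v:=E_{21},\qquad b:=1\in M'.$$
Then $R$ is the path algebra of the quiver with arrows $a:0\ra 1$, $u:1\ra 2$, $v:2\ra 1$, $b:1\ra 3$, modulo the relations $au=vb=0$. The element $z:=uv+vu$ is central, $R$ is a finite $k[z]$-module, and $R[z^{-1}]\simeq M_2(k[t^{\pm 1}])$. Let $P_i:=\ve_iR$, and let $L_i$ be the one-dimensional module at the vertex $i$.

\smallskip

(i) {\em $R$ has global dimension $2$}: The simple modules killed by $z$ are $L_0,L_1,L_2$ and $L_3=P_3$. The first three have the projective resolutions
$$0\ra P_2\stackrel{u}{\ra}P_1\stackrel{a}{\ra}P_0\ra L_0\ra 0,\qquad 0\ra P_2\oplus P_3\ra P_1\ra L_1\ra 0,$$
$$0\ra P_3\stackrel{b}{\ra}P_1\stackrel{v}{\ra}P_2\ra L_2\ra 0,$$
and $\Ext^2_R(L_0,L_2)\neq 0$. Every other simple module is a module over the hereditary flat localization $R[z^{-1}]$. So it has flat, and hence projective, dimension at most $1$.

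\smallskip

(ii) {\em $I^0$ is flat}: The module $P_0$, with basis $\ve_0,a,ab$, is isomorphic to $\Hom_k(R\ve_3,k)$. So it is injective as well as projective. The module $Y:=E_{11}M_2(k(t))$ is flat and injective, because $M_2(k(t))$ is a semisimple central localization of $R$. There are embeddings
$$P_3\simeq abR\subseteq P_0,\qquad P_2\simeq uR\subseteq Y,\qquad P_1\ra P_0\oplus Y,\quad \ve_1\mapsto (a,E_{11}).$$
So $R=P_0\oplus P_1\oplus P_2\oplus P_3$ embeds in the flat injective module $I:=P_0\oplus (P_0\oplus Y)\oplus Y\oplus P_0$, and $I^0$ is a direct summand of $I$.

\smallskip

(iii) {\em $I^1$ has flat dimension at most $1$}: The module $C:=(P_0\oplus Y)/P_1$ has flat dimension at most $1$. By the resolutions in (i),
$$\Ext^2_R(L_0,P_1)=P_1\ve_2/P_1\ve_1u=0,\qquad \Ext^2_R(L_2,P_1)=P_1\ve_3/P_1\ve_1b=0 .$$
So $P_1$ has injective dimension at most $1$, and $C$ is injective. The natural maps $P_0\ra C$ and $Y\ra C$ have kernels $abR$ and $uR$, respectively. Therefore
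$$I/R\simeq C\oplus Y/uR\oplus P_0/abR$$
embeds in $C^3$. It follows that $I^1$ is a direct summand of $C^3$.

By (i), the remaining terms $I^i$ have flat dimension at most $2\leq i$. So $R$ is Auslander regular. $\Box$


\small{
}

\end{document}
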